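\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bF}{\mathbf F}
\newcommand{\bff}{\mathbf f}
\newcommand{\bL}{\mathbf L}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\bp}{{\boldsymbol\psi}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gs}{\nabla_{\!*}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
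\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Multilayered Poroelasticity and Stokes Flow:\\ Well-posedness over the Whole Parameter Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of Bociu, \v Cani\'c, Muha and Webster, in which a Stokes flow is coupled to a thick Biot layer through a poroelastic plate. For bounded, uniformly positive permeabilities that are merely measurable in space and time, we prove that the linear problem is well posed for all nonnegative values of the three densities, the two storage coefficients, the plate's restoring coefficient and the slip coefficient. Uniqueness holds among all weak solutions. We also determine the time regularity required of the body force: it is exactly $H^{1/4}$ when the thick layer is quasi-static and the plate is compressible, and $L^2$ suffices in every other regime. For permeabilities that depend on the solution, we obtain global weak solutions of the quasi-static problem under the same sharp condition, with no restriction on the other coefficients. With inertia, we obtain a unique solution for regular data, on a time interval that does not shrink as coefficients vanish.
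\end{abstract}

\section{Introduction and Literature Review}

A poroelastic medium is an elastic skeleton whose pores are filled with a viscous fluid. Its standard description goes back to Biot's work on soil consolidation \cite{biot}, and the linear well-posedness theory was developed in \cite{zenisek,show1}, among other works. In soft tissue the constituents are nearly incompressible, so the storage coefficient is often set to zero, and the permeability changes with the deformation. The resulting nonlinear quasi-static systems were analyzed in \cite{cao,bgsw,BW,BMW}. When the medium borders on a free flow, one obtains a fluid-poroelastic structure interaction problem, as in \cite{Sho05,Ce17}.

With bioartificial organs in view, Bociu, \v Cani\'c, Muha and Webster \cite{BCMW} introduced a problem of this kind with two poroelastic layers. A thin plate, modeled after \cite{mikelic}, separates a Stokes flow from a thick Biot layer. They constructed weak solutions of the linear problem with time-dependent permeability \cite[Theorem 5.7]{BCMW}, and of a nonlinear problem in which the permeability depends on the fluid content \cite[Theorem 6.1]{BCMW}. These results have three restrictions. First, the plate must be compressible ($c_p>0$) and must carry an artificial restoring term ($\gamma>0$). Second, even in the linear case, uniqueness is proved only for solutions whose structure velocities can serve as test functions \cite[Assumption 5.1]{BCMW}. Third, the nonlinear theorem excludes inertia in the thick layer.

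The closest later work is by Avalos, Richard and Webster \cite{ARW}. They prove semigroup well-posedness of the multilayered system for constant permeabilities and strictly positive densities and storage coefficients, with a clamped plate and Dirichlet conditions on top of the Biot layer. For the Biot--Stokes system without a plate, again with constant permeability and these Dirichlet conditions on top, the inertial problem is solved in \cite{AGW,AW}, including zero storage. Its quasi-static limit is constructed in \cite{LLW}, where uniqueness is left aside. For the quasi-static Biot system alone, \cite{BMW} proves uniqueness with a measurable time-dependent permeability, and \cite{KZ} treats rough loads in a larger solution space.

{\bf In this paper we remove the first two restrictions completely.} The linear problem is well posed, and the nonlinear quasi-static problem is solvable, for all nonnegative values of the coefficients listed in \eqref{theta} below. For loads that are $H^1$ in time the estimates are uniform in these coefficients, so all the associated singular limits of the linear problem can be taken at once.

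{\bf We also identify the admissible body forces.} The theorems of \cite{BCMW} state no hypothesis on the force $\bF_b$, and the estimates there use its $L^2$ norm. We show that more is needed precisely when $\rho_b=0<c_p$. In that regime $H^{1/4}$ regularity in time is sufficient, and no smaller exponent is.

{\bf The third restriction is removed for regular data,} locally in time, and on any prescribed interval if the data are small. We do not prove global existence for large data in the inertial nonlinear problem. Nor do we prove uniqueness for the nonlinear problem without a bound on one pressure gradient.

Several of our tools are classical. Regularization in time as a route to energy identities goes back to \cite{strauss,LM}, and the multiplier that controls the mean pressure is the one used for boundary traces of waves \cite{LLT}. The scheme of proving linear uniqueness first and then applying Schauder's theorem comes from \cite{BMW}.

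\section{Mathematical Formulation}

\subsection{Spatial Domain}
As in \cite{BCMW}, all quantities are $1$-periodic in $x_1$ and $x_2$. With $\mathbb T^2=\R^2/\mathbb Z^2$, set
\[
\Omega_f=\mathbb T^2\times(-1,0),\quad \omega_p=\mathbb T^2\times\{0\},\quad \Omega_b=\mathbb T^2\times(0,1),\quad \Omega_p=\mathbb T^2\times(-h/2,h/2).
\]
The plate pressure lives on $\Omega_p$, whose transverse variable is $s$. Superscripts $\pm$ denote traces at $s=\pm h/2$. A bar denotes the horizontal mean, $\bar g=\int_{\mathbb T^2}g\,dx_1dx_2$.

\subsection{Mathematical Models}
The unknowns are the fluid velocity and pressure $(\bu,p_f)$, the plate displacement and pressure $(w,p_p)$, and the Biot displacement and pressure $(\be,p_b)$. Let $\bD$ be the symmetrized gradient. The stresses and fluid contents are
\begin{gather*}
\bs_f=2\mu_f\bD(\bu)-p_f\bI,\qquad \bs^E(\be)=2\mu_b\bD(\be)+\lambda_b(\nabla\cdot\be)\bI,\qquad \bs_b(\be,p_b)=\bs^E(\be)-\alpha_bp_b\bI,\\
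\zeta_b=c_bp_b+\alpha_b\nabla\cdot\be,\qquad \zeta_p=c_pp_p-\alpha_ps\Delta w .
\end{gather*}
For $t\in(0,T)$ the equations read
\begin{align*}
&\rho_b\be_{tt}-\nabla\cdot\bs_b=\bF_b,\qquad \partial_t\zeta_b-\nabla\cdot(K_b\nabla p_b)=S&&\text{in }\Omega_b,\\
&\rho_pw_{tt}+D\Delta^2w+\gamma w+\alpha_p\Delta\int_{-h/2}^{h/2}sp_p\,ds=(\bs_b-\bs_f)\ez\cdot\ez&&\text{on }\omega_p,\\
&\partial_t\zeta_p-\partial_s(k_p\partial_sp_p)=0&&\text{in }\Omega_p,\\
&\rho_f\bu_t-\nabla\cdot\bs_f=\bff,\qquad\nabla\cdot\bu=0&&\text{in }\Omega_f.
\end{align*}

\begin{assumption}
The constants $\mu_f,\mu_b,\alpha_b,D,h>0$, $\lambda_b,\alpha_p\ge0$ and $0<k_{\min}\le k_{\max}$ are fixed, and $\Lambda:=\lambda_b+2\mu_b$. The remaining coefficients, including the slip coefficient $\beta$ below, form an arbitrary vector
\begin{equation}\label{theta}
\theta=(\rho_f,\rho_p,\rho_b,c_p,c_b,\gamma,\beta)\in[0,\infty)^7 .
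\end{equation}
A pair $\sK=(K_b,k_p)$ of measurable functions of space and time is called \emph{admissible} if $k_{\min}\le k_p\le k_{\max}$ and the $3\times3$ matrix $K_b$ satisfies
\begin{equation}\label{ell}
|K_b\xi|\le k_{\max}|\xi|,\qquad K_b\xi\cdot\xi\ge k_{\min}|\xi|^2\qquad(\xi\in\R^3).
\end{equation}
\end{assumption}

In the \emph{linear problem}, $\sK$ is a given admissible pair. In the \emph{nonlinear problem}, $k_p$ is given and $K_b=k_b(\zeta_b)\bI$, where $k_b:\R\to[k_{\min},k_{\max}]$ is continuous. The case $\rho_b=0$ is called \emph{quasi-static}.

\subsection{Coupling and Boundary Conditions}
On $\omega_p$ we impose
\begin{align*}
\be&=w\ez,& p_p^+&=p_b,& p_p^-&=-\bs_f\ez\cdot\ez,\\
\beta u_i&=-\bs_f\ez\cdot\mathbf e_i\ \ (i=1,2),& (k_p\partial_sp_p)^+&=K_b\nabla p_b\cdot\ez,& (k_p\partial_sp_p)^-&=w_t-u_3 .
\end{align*}
At $x_3=-1$ we take $\bu=0$. At $x_3=1$ we take $\bs_b\ez=0$ and $K_b\nabla p_b\cdot\ez=0$.

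\section{Energy, Function Spaces, and Weak Formulation}

\subsection{Function Spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for spatial $L^2$ products and norms, and abbreviate $L^m(0,T;X)$ and $H^\nu(0,T;X)$ by $L^m_tX$ and $H^\nu_tX$. We group the unknowns as $y=(\be,w)$ and $p=(p_b,p_p)$, with test functions $\phi=(\bp,z)$ and $q=(q_b,q_p)$. Define
\begin{align*}
V&=\{\bv\in \mathbf H^1(\Omega_f):\nabla\cdot\bv=0,\ \bv|_{x_3=-1}=0\},\qquad H=\text{closure of $V$ in }\bL^2(\Omega_f),\\
W&=\{(\bp,z)\in\mathbf H^1(\Omega_b)\times H^2(\omega_p):\bp|_{\omega_p}=z\ez\},\qquad W_0=\{\bp:(\bp,0)\in W\},\\
Q&=\{(q_b,q_p)\in H^1(\Omega_b)\times L^2(\Omega_p):\partial_sq_p\in L^2(\Omega_p),\ q_p^+=q_b|_{\omega_p}\},\\
\cL&=\bL^2(\Omega_b)\times L^2(\omega_p),\qquad \cP=L^2(\Omega_b)\times L^2(\Omega_p),\qquad \cJ=\bL^2(\Omega_b)\times L^2(\Omega_p),
\end{align*}
and $\cV=L^2_t(V\times W\times Q)$. Cutting off near the interfaces shows that $W$ is dense in $\cL$ and that
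\begin{equation}\label{dense}
\{(q_b,q_p,q_p^-):q\in Q\}\ \text{ is dense in }\ \cP\times L^2(\omega_p).
\end{equation}
We use the operators
\[
\sM y=(\sqrt{\rho_b}\,\be,\sqrt{\rho_p}\,w),\quad \sC p=(\sqrt{c_b}\,p_b,\sqrt{c_p}\,p_p),\quad \gs p=(\nabla p_b,\partial_sp_p),\quad \sK\gs p=(K_b\nabla p_b,k_p\partial_sp_p),
\]
and the forms
\begin{align*}
a(y,\phi)&=(\bs^E(\be),\nabla\bp)+D(\Delta w,\Delta z)+\gamma(w,z),\\
b(y,q)&=\alpha_b(\nabla\cdot\be,q_b)-\alpha_p(s\Delta w,q_p)+(w,q_p^-),\\
d(\bu,\bv)&=2\mu_f(\bD(\bu),\bD(\bv))+\beta\textstyle\sum_{i=1}^2(u_i,v_i)_{\omega_p}.
\end{align*}
By Korn's inequality, $d$ is coercive on $V$ uniformly in $\beta\ge0$. Note that
\begin{equation}\label{content}
(\sC p,\sC q)+b(y,q)=(\zeta_b,q_b)+(\zeta_p,q_p)+(w,q_p^-).
\end{equation}

\subsection{Energy and Fluid Mass}
The \emph{state} of the system is
\[
U=\big(\sqrt{\rho_f}\,\bu,\ (\sM y)_t,\ y,\ \sC p\big)\in\cH:=H\times\cL\times W\times\cP .
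\]
For $U=(U_1,U_2,y,U_4)\in\cH$ and $\mathbf 1=(1,1)\in Q$, the energy and the total fluid mass are
\[
E(U)=\tfrac12\big(\|U_1\|^2+\|U_2\|^2+a(y,y)+\|U_4\|^2\big),\qquad \cM(U)=(U_4,\sC\mathbf 1)+b(y,\mathbf 1).
\]

\begin{lemma}\label{coer}
For $\theta\in[0,R]^7$ there is $C=C(R)$ such that, for all $U\in\cH$ and $q\in Q$,
\[
\|U\|_{\cH}^2\le C\big(E(U)+\cM(U)^2\big),\qquad \|q\|_Q\le C\big(\|\gs q\|+|\bar q_b(1)|\big).
\]
\end{lemma}
\begin{proof}
We have $\|w-\bar w\|_{H^2}\le C\|\Delta w\|$. Extend $w$ to $\Omega_b$ independently of $x_3$. Then $\be-w\ez\in W_0$, and Korn's inequality gives $\|y\|_W\le C(a(y,y)^{1/2}+|\bar w|)$. Since $\bar w=\cM(U)-(U_4,\sC\mathbf 1)-\alpha_b\int\nabla\cdot\be$, the first bound follows. For the second, apply Poincar\'e's inequality to $q_b$, use $q_p^+=q_b|_{\omega_p}$, and integrate $\partial_sq_p$ in $s$.
\end{proof}

\begin{remark}
The hypothesis $c_p>0$ is motivated in \cite[Remark 3.3]{BCMW} by horizontal oscillations of $p_p$. Lemma \ref{coer} shows that the transmission condition passes such oscillations on to $p_b$, where they are dissipated. Only one scalar function of time, the mean pressure $\bar p_b(1,t)$, escapes the dissipation.
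\end{remark}

\subsection{General Weak Formulation}
Throughout, the data satisfy
\[
(\bu^0,y^0,y^1,p^0)\in H\times W\times\cL\times\cP,\qquad \bff\in L^2_tV',\qquad S\in L^2_tL^2,\qquad \bF_b\in L^2_t\bL^2,
\]
and we put $U^0=(\sqrt{\rho_f}\,\bu^0,\sM y^1,y^0,\sC p^0)$. It is convenient to treat the Darcy flux as a separate object.

\begin{definition}\label{def}
Let $J\in L^2_t\cJ$. A triple $(\bu,y,p)\in\cV$ is a \emph{weak solution with flux $J$} if $\sM y\in H^1_t\cL$, $\sM y(0)=\sM y^0$, and for all $(\bv,\phi,q)\in V\times W\times Q$,
\begin{align}
\tfrac{d}{dt}\big[\rho_f(\bu,\bv)\big]+d(\bu,\bv)+(p_p^-,v_3)_{\omega_p}&=\langle\bff,\bv\rangle,\label{wa}\\
\tfrac{d}{dt}\big[((\sM y)_t,\sM\phi)\big]+a(y,\phi)-b(\phi,p)&=(\bF_b,\bp),\label{wb}\\
\tfrac{d}{dt}\big[(\sC p,\sC q)+b(y,q)\big]+(J,\gs q)-(u_3,q_p^-)_{\omega_p}&=(S,q_b)\label{wc}
\end{align}
in $\mathcal D'(0,T)$. The three brackets, which then lie in $H^1(0,T)$, must have the initial values $\rho_f(\bu^0,\bv)$, $(\sM y^1,\sM\phi)$ and $(\sC p^0,\sC q)+b(y^0,q)$. A \emph{weak solution} of the linear or nonlinear problem is one with $J=\sK\gs p$.
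\end{definition}

\begin{remark}
Multiplying by functions of time and adding gives the weak formulation of \cite[Definition 1]{BCMW}, with the interface term $w_t$ integrated by parts and the viscous term normalized as in $\bs_f$. The solution class there is smaller than ours: it also requires $U\in L^\infty_t\cH$. (For $\rho_f=0$ we read the $L^\infty_tH$ bound on $\bu$ as a bound on $\rho_f\bu$.)
\end{remark}

Every $\bv\in V$ has $\int_{\omega_p}v_3=0$. Hence \eqref{wc} with $q=\mathbf 1$ gives
\begin{equation}\label{mass}
\cM(U(t))=\cM(U^0)+\int_0^t\!\!\int_{\Omega_b}S .
\end{equation}

\section{Statement of Main Results and Proof Strategy}

Set
\[
\nu_*=\tfrac14\quad\text{if }\rho_b=0<c_p,\qquad\qquad \nu_*=0\quad\text{otherwise}.
\]

\begin{theorem}[Linear well-posedness]\label{T1}
Let $\theta\in[0,\infty)^7$ and let $\sK$ be admissible.
\begin{enumerate}[(i)]
\item The linear problem has at most one weak solution.
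\item If $\bF_b\in H^{\nu_*}_t\bL^2$, a weak solution exists. Its norm in $\cV$ is bounded by a constant, independent of $\sK$, times the norms of the data. If also $\bF_b\in L^\infty_t\bL^2$, then $U\in L^\infty_t\cH$.
\item The exponent $\frac14$ cannot be lowered. If $\rho_b=0<c_p$ and a weak solution exists with any flux whatever, then $t\mapsto\int_{\Omega_b}\bF_b\cdot\ez$ belongs to $H^{1/4}(0,T)$.
\end{enumerate}
\end{theorem}

The next theorem concerns forces of the form
\begin{equation}\label{split}
\bF_b=\bF_1+\sqrt{\rho_b}\,\bF_2,\qquad \bF_1\in H^1_t\bL^2,\quad\bF_2\in L^2_t\bL^2 .
\end{equation}
This is no restriction when $\rho_b>0$.

\begin{theorem}[Energy identity and singular limits]\label{T2}
Assume \eqref{split}.
\begin{enumerate}[(i)]
\item Every weak solution, with any flux $J$, has $U\in C([0,T];\cH)$. For $0\le t_1\le t_2\le T$ it satisfies
\begin{multline}\label{energy}
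\Big[E(U)-(\bF_1,\be)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\big[d(\bu,\bu)+(J,\gs p)\big]\,dt\\
=\int_{t_1}^{t_2}\big[\langle\bff,\bu\rangle+(S,p_b)-(\partial_t\bF_1,\be)+(\bF_2,(\sqrt{\rho_b}\,\be)_t)\big]\,dt .
\end{multline}
Moreover $U(0)=U^0$ if $\rho_b>0$, or if $\rho_b=0$ and $(\bs_b(\be^0,p_b^0),\nabla\bp)=(\bF_b(0),\bp)$ for all $\bp\in W_0$.
\item Fix the data, with $\bF_b\in H^1_t\bL^2$. Let $\theta^n\to\theta$ in $[0,\infty)^7$ and $\sK^n\to\sK$ a.e., with all $\sK^n$ admissible. Then the solutions of the linear problems converge weakly in $\cV$ to the solution for $(\theta,\sK)$. If the limit has $U(0)=U^0$, then $(U^n,\bu^n,\gs p^n)$ converges strongly in $L^2_t(\cH\times V\times\cJ)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonlinear quasi-static problem]\label{T3}
Let $\rho_b=0$, let the other entries of $\theta$ be arbitrary, and let $\bF_b\in H^{\nu_*}_t\bL^2$. Then the nonlinear problem has a weak solution on $(0,T)$. More generally, one may take $K_b=\mathbb K(t,x,p_b,\nabla\be)$, where $\mathbb K$ is measurable in $(t,x)$, continuous in its other arguments, and satisfies \eqref{ell}.
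\end{theorem}

By Theorem \ref{T1}(iii), the exponent $\nu_*$ is sharp here too.

For the inertial nonlinear problem, let $\zeta_b^0=c_bp_b^0+\alpha_b\nabla\cdot\be^0$, $k^0=k_b(\zeta_b^0)$ and $\sK^0=(k^0\bI,k_p)$. We call the data \emph{regular} if the following two conditions hold.
\begin{itemize}
\item The initial data and the sources are $C^5$ up to the boundary, with $\bu^0\in V$, $y^0,y^1\in W$ and $p^0\in Q$.
\item There are $C^5$ functions $\bu^1\in H$, $y^2\in\cL$, $p^1\in\cP$ such that \eqref{wa}--\eqref{wc} hold at $t=0$ when $(\bu,\bu_t,y,y_t,y_{tt},p,p_t,J)$ is replaced by $(\bu^0,\bu^1,y^0,y^1,y^2,p^0,p^1,\sK^0\gs p^0)$.
\end{itemize}
The \emph{size} $N$ of the data is the sum of all these $C^5$ norms. A \emph{start from rest}, meaning zero initial data and $C^5$ sources that vanish at $t=0$, is regular for every $\theta$.

\begin{theorem}[Nonlinear problem with inertia]\label{T4}
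Let $k_b$ be Lipschitz and $C^4$, let $k_p$ be constant, and let $R,N_0,T>0$. There is $c>0$ with the following property. For all $\theta\in[0,R]^7$ and all regular data of size $0<N\le N_0$, the nonlinear problem has exactly one weak solution on $(0,T_*)$, where $T_*=\min\{T,cN^{-2}\}$. For a start from rest, these solutions depend continuously on $\theta$ in the senses of Theorem \ref{T2}(ii).
\end{theorem}

The proofs have five steps.
\begin{enumerate}
\item Mollify the whole system in time. The coupling is skew-symmetric and does not depend on time, so it cancels exactly. This gives the energy identity for every weak solution.
\item Bound the mean pressure by a trace estimate for a one-dimensional wave equation, uniformly in $\theta$. Existence, uniqueness and the singular limits follow.
\item When $\rho_b=0$, subtract the undrained response to the load. Connecting this response to the plate pressure creates boundary layers, whose cost is the $H^{1/4}$ norm.
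\item Solve the nonlinear quasi-static problem by Schauder's theorem.
\item Solve the inertial nonlinear problem by contraction, differentiating only in $t,x_1,x_2$.
\end{enumerate}

\section{Main Result I: Linear Well-posedness}

In Sections \ref{s:energy}--\ref{s:exist} we assume \eqref{split}. There, constants $C$ depend only on the fixed constants, on a bound $R$ for the entries of $\theta$, and on an upper bound for $T$.

\subsection{Energy Identity for Arbitrary Weak Solutions}\label{s:energy}

Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For $\epsilon<T/3$ set
\[
g^\epsilon(t)=\int_0^1\chi(r)\,g(t\pm\epsilon r)\,dr ,
\]
with the plus sign on $I=[0,2T/3]$ and the minus sign on $I=[T/3,T]$. If $(\bu,y,p)$ is a weak solution with flux $J$, then $(\bu^\epsilon,y^\epsilon,p^\epsilon)\in C^\infty(I;V\times W\times Q)$. This triple satisfies \eqref{wa}--\eqref{wc} at every $t\in I$, with flux $J^\epsilon$ and mollified sources. We emphasize that the product $J$ is mollified as a whole.

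\begin{lemma}\label{L:energy}
Every weak solution with flux $J$ has $U\in C([0,T];\cH)$ and satisfies \eqref{energy}.
\end{lemma}
\begin{proof}
Test the mollified equations with $(\bu^\epsilon,y^\epsilon_t,p^\epsilon)$ and add them. The terms $b(y_t^\epsilon,p^\epsilon)$ cancel, and so do the terms $((p_p^\epsilon)^-,u_3^\epsilon)_{\omega_p}$. We obtain \eqref{energy} on $I$ for the mollified functions.

By linearity the same identity holds for the differences $\hat g=g^\epsilon-g^\delta$. Put $\Phi=E(\hat U)-(\hat\bF_1,\hat\be)$. Both $\Phi$ and $\Phi'$ are sums of products of two factors, each of which tends to zero in $L^2(I)$ as $\epsilon,\delta\to0$. Hence $\Phi\to0$ in $W^{1,1}(I)$, and so uniformly. Also $\|\hat\bF_1\|\to0$ uniformly, and $\cM(\hat U)\to0$ uniformly by \eqref{mass}. Lemma \ref{coer} gives
\[
\|\hat U\|_\cH^2\le C\big(|\Phi|+\|\hat\bF_1\|\,\|\hat U\|_\cH+\cM(\hat U)^2\big).
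\]
Thus $U^\epsilon$ is Cauchy in $C(I;\cH)$, and its limit is $U$. Letting $\epsilon\to0$ proves \eqref{energy} on both intervals $I$, hence on $[0,T]$.
\end{proof}

In the quasi-static case the state may relax instantaneously at $t=0$. The next lemma shows that this can only lower the energy. Together with Lemma \ref{L:energy}, it proves Theorem \ref{T2}(i).

\begin{lemma}\label{L:init}
Every weak solution with flux $J$ satisfies
\begin{equation}\label{relax}
E(U(0))-(\bF_1(0),\be(0))\le E(U^0)-(\bF_1(0),\be^0).
\end{equation}
In the two cases listed in Theorem \ref{T2}(i), $U(0)=U^0$.
\end{lemma}
\begin{proof}
Since $V$ is dense in $H$ and $W$ is dense in $\cL$, the first two components of $U(0)$ and $U^0$ agree. Put $\phi=(\bp,z)=y^0-y(0)$ and $r=(r_b,r_p)=\sC p^0-(\sC p)(0)\in\sC\cP$. The remaining initial conditions say that
\begin{equation}\label{null}
\sM\phi=0,\qquad (r,\sC q)+b(\phi,q)=0\quad(q\in Q).
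\end{equation}
Use $\phi$ in \eqref{wb} and $q=p(t)$ in \eqref{null}. This gives $a(y(t),\phi)+(r,\sC p(t))=(\bF_1(t),\bp)$ for a.e.\ $t$. By continuity,
\begin{equation}\label{orth}
a(y(0),\phi)+(r,(\sC p)(0))=(\bF_1(0),\bp).
\end{equation}
Expanding the squares, we find that the right side of \eqref{relax} exceeds the left side by $\frac12a(\phi,\phi)+\frac12\|r\|^2$.

By \eqref{dense}, \eqref{null} also gives $z=0$, $r_p=0$ and $\sqrt{c_b}\,r_b=-\alpha_b\nabla\cdot\bp$. If $\rho_b>0$, then $\bp=0$, and so $r=0$. In the second case, the hypothesis on the data now reads $a(y^0,\phi)+(r,\sC p^0)=(\bF_1(0),\bp)$. Subtracting \eqref{orth} gives $a(\phi,\phi)+\|r\|^2=0$. Since $\bp\in W_0$, we conclude that $\bp=0$ and $r=0$.
\end{proof}

\subsection{Control of the Mean Pressure}

When $c_b=c_p=0$, the mean pressure is the Lagrange multiplier of the constraint \eqref{mass}. If $\rho_b>0$, reading it off the momentum equation costs a time derivative. The following estimate avoids that loss.

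\begin{lemma}\label{L:mean}
Every weak solution with flux $J$ satisfies
\[
\|\bar p_b(1,\cdot)\|_{L^2(0,T)}\le C\Big(\sup_{[0,T]}\|U\|_\cH+\|\nabla p_b\|_{L^2_t\bL^2}+\|\bF_b\|_{L^2_t\bL^2}\Big).
\]
\end{lemma}
\begin{proof}
We work with the mollified solution on $I$ and drop the superscript. Write $x=x_3$, ${}'=\partial_x$ and $\xi=\bar\eta_3$. Test \eqref{wb} with $\phi=(\varphi(x)\ez,0)$, where $\varphi\in H^1(0,1)$ and $\varphi(0)=0$. Horizontal derivatives have mean zero, so
\begin{equation}\label{avg}
\int_0^1\big[\rho_b\xi_{tt}\varphi+(\Lambda\xi'-\alpha_b\bar p_b)\varphi'\big]dx=\int_0^1\bar F_{b,3}\,\varphi\,dx .
\end{equation}
Hence $\xi\in C^\infty(I;H^2(0,1))$ and
\[
\rho_b\xi_{tt}-\Lambda\xi''=g:=\bar F_{b,3}-\alpha_b\bar p_b',\qquad \Lambda\xi'(1,t)=\alpha_b\bar p_b(1,t).
\]
The source $g$ involves only the gradient of the pressure. Multiply the equation by $x\xi'$ and integrate:
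\[
\tfrac12\big[\rho_b\xi_t^2+\Lambda\xi'^2\big]_{x=1}=\frac{d}{dt}\int_0^1\rho_b\,x\,\xi_t\,\xi'\,dx+\frac12\int_0^1\big(\rho_b\xi_t^2+\Lambda\xi'^2\big)dx-\int_0^1x\,g\,\xi'\,dx .
\]
The left side is at least $\alpha_b^2\,\bar p_b(1,t)^2/(2\Lambda)$. The integral over $I$ of the right side is at most $C(\sup\|U\|_\cH^2+\|g\|_{L^2(I\times(0,1))}^2)$. Let $\epsilon\to0$ and add the bounds for the two intervals.
\end{proof}

\begin{remark}
The traction-free top is essential. Suppose it were clamped, with $\alpha_b=1$ and $c_b=c_p=0$. Then $b(\phi,\mathbf 1)=0$ for all test functions, and any function in $L^2(0,T)$ could be added to the pressure.
\end{remark}

\subsection{Uniform Estimates, Existence and Singular Limits}\label{s:exist}

\begin{proposition}\label{P:main}
Let $\theta\in[0,R]^7$, let $\sK$ be admissible, and let $G\in L^2_t\cJ$. There is exactly one weak solution with flux $J=\sK\gs p+G$. It satisfies
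\begin{equation}\label{est}
\sup_{[0,T]}\|U\|_\cH+\|(\bu,y,p)\|_\cV\le C\cN,
\end{equation}
where
\[
\cN=\|U^0\|_\cH+\|\bF_1(0)\|+\|(\partial_t\bF_1,\bF_2,S)\|_{L^2_tL^2}+\|\bff\|_{L^2_tV'}+\|G\|_{L^2_t\cJ}.
\]
\end{proposition}
\begin{proof}
\emph{Estimate and uniqueness.} For any weak solution, the quantity
\[
B=\sup_{[0,T]}\|U\|_\cH+\|\bu\|_{L^2_tV}+\|\gs p\|_{L^2_t\cJ}
\]
is finite by Lemma \ref{L:energy}. Lemmas \ref{coer} and \ref{L:mean} give $\|p\|_{L^2_tQ}\le C(B+\cN)$. Then \eqref{energy} and \eqref{relax} yield, for every $t$,
\[
E(U(t))+\int_0^t\big[d(\bu,\bu)+k_{\min}\|\gs p\|^2\big]\le C\cN(\cN+B).
\]
By \eqref{mass}, $|\cM(U)|\le C\cN$. Lemma \ref{coer} now gives $B^2\le C\cN(\cN+B)$, which proves \eqref{est}. Uniqueness follows by linearity.

\emph{Existence when all entries of $\theta$ are positive.} Take increasing finite-dimensional subspaces of $V$, $W$ and $Q$ with dense unions. Approximate $y^0$ in $W$, and project $\bu^0,y^1,p^0$ with respect to the mass inner products. The Galerkin equations are linear ODEs with bounded measurable coefficients and invertible mass matrices. Testing with $(\bu,y_t,p)$ gives
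\[
\tfrac{d}{dt}E+d(\bu,\bu)+(\sK\gs p,\gs p)=\langle\bff,\bu\rangle+(\bF_b,\be_t)+(S,p_b)-(G,\gs p).
\]
By Gr\"onwall's lemma, the approximations are bounded in $\cV$ and $\sM y$ is bounded in $H^1_t\cL$. Any weak limit is a weak solution.

\emph{Existence in general.} Use $\theta^n=\theta+\frac1n(1,\dots,1)$ and the force $\bF_1+\sqrt{\rho_b^n}\,\bF_2$. By \eqref{est}, the solutions are bounded in $\cV$ and $\sM^ny^n$ is bounded in $H^1_t\cL$. Along a subsequence both converge weakly, the latter to $\sM y$. All requirements of Definition \ref{def} pass to the limit.
\end{proof}

The difference of two weak solutions of the linear problem has $\bF_b=0$. Hence Proposition \ref{P:main} proves Theorem \ref{T1}(i) for every force. With $\bF_2=\bF_b/\sqrt{\rho_b}$, it also proves Theorem \ref{T1}(ii) when $\rho_b>0$.

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Extend the sources and permeabilities to $(0,T')$, with $T'>T$, keeping the hypotheses. By \eqref{est}, a subsequence of the solutions converges weakly. For each $g\in L^2_t\cJ$ we have $(\sK^n)^\top g\to\sK^\top g$ strongly, so $\sK^n\gs p^n\rightharpoonup\sK\gs p$. The limit therefore solves the problem for $(\theta,\sK)$. By uniqueness, the whole sequence converges.

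Now suppose $U(0)=U^0$. For $Z=(U,\bu,\gs p)$ consider the nonnegative quadratic forms
\[
\cQ_n(Z)=\int_0^{T'}\Big[E_n(U)+(T'-t)\big(d_n(\bu,\bu)+(\sK^n\gs p,\gs p)\big)\Big]dt ,
\]
where the index refers to $\theta^n$. Define $\cQ$ in the same way from $(\theta,\sK)$. Write \eqref{energy} on $(0,t)$ and integrate over $t\in(0,T')$. The source terms converge by weak convergence, and \eqref{relax} is an equality for the limit. Hence $\limsup\cQ_n(Z^n)\le\cQ(Z)$.

The coefficients of $\cQ_n$ converge boundedly a.e., and $Z^n\rightharpoonup Z$. So both $\cQ_n(Z)$ and the polarized form $\cQ_n(Z^n,Z)$ tend to $\cQ(Z)$. It follows that $\cQ_n(Z^n-Z)\to0$. By \eqref{mass}, $\cM_n(U^n-U)\to0$ uniformly. Lemma \ref{coer} now gives strong convergence on $(0,T)$.
\end{proof}

\subsection{The Sharp Class of Loads in the Quasi-static Case}

Let $\rho_b=0$. We first describe the response of the thick layer when no fluid is allowed to move.

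\begin{lemma}\label{L:undr}
For each $\bF\in\bL^2(\Omega_b)$ there is a unique $(\be_F,p_F)\in W_0\times L^2(\Omega_b)$ such that
\[
(\bs_b(\be_F,p_F),\nabla\bp)=(\bF,\bp)\quad(\bp\in W_0),\qquad c_bp_F+\alpha_b\nabla\cdot\be_F=0 .
\]
It satisfies $\|\be_F\|_{\mathbf H^2}+\|p_F\|_{H^1}\le C\|\bF\|$.
\end{lemma}
\begin{proof}
For $c_b>0$, eliminate $p_F$ and use the Lax--Milgram lemma. For $c_b=0$ this is a Stokes problem. It is uniquely solvable because the divergence maps $W_0$ onto $L^2(\Omega_b)$: the field $x_3\ez$ supplies the constants. In both cases the solution is bounded by $\|\bF\|_{W_0'}$.

Horizontal difference quotients therefore bound $\partial_i\nabla\be_F$ and $\partial_ip_F$ in $L^2$ for $i=1,2$. The first two momentum equations then bound $\partial_3^2\eta_{F,1}$ and $\partial_3^2\eta_{F,2}$. The third momentum equation and the constraint bound
\[
\Lambda\partial_3^2\eta_{F,3}-\alpha_b\partial_3p_F\qquad\text{and}\qquad \alpha_b\partial_3^2\eta_{F,3}+c_b\partial_3p_F .
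\]
This system has determinant $\Lambda c_b+\alpha_b^2>0$, so the two remaining derivatives are bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii) for $\rho_b=0$]
Apply Lemma \ref{L:undr} to $\bF_b(t)$, and set
\[
g_+=p_F|_{\omega_p},\qquad g_-=-\bs_b(\be_F,p_F)\ez\cdot\ez|_{\omega_p}.
\]
These functions belong to $H^{\nu_*}_tL^2(\omega_p)$. Extend them to $H^{\nu_*}(\R;L^2(\omega_p))$. Choose $\varphi\in C_c^\infty([0,h))$ with $\varphi(0)=1$ and $\int_0^\infty\varphi(r)\,dr=\int_0^\infty r\varphi(r)\,dr=0$. Let $\mathcal F$ be the Fourier transform in time, and put $\ell(\tau)=(1+\tau^2)^{\nu_*}\ge1$. Define a plate pressure $\pi$ by
\[
\mathcal F\pi(\tau,x_1,x_2,s)=\sum_\pm\mathcal Fg_\pm(\tau,x_1,x_2)\ \varphi\big(\ell(\tau)(h/2\mp s)\big).
\]
Then $\pi^\pm=g_\pm$ and $\int\pi\,ds=\int s\pi\,ds=0$. In particular, $\Pi=\int_{-h/2}^s\pi$ vanishes on both faces of the plate. Rescaling $s$ gives, for each $\tau$,
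\[
\|\mathcal F\pi\|^2+\|\partial_s\mathcal F\pi\|^2+\ell^4\|\mathcal F\Pi\|^2\le C\ell\sum_\pm\|\mathcal Fg_\pm\|^2 .
\]
The integral in $\tau$ of the right side is at most $C\|\bF_b\|^2_{H^{\nu_*}_t\bL^2}$. Thus $p_*=(p_F,\pi)\in L^2_tQ$. If $c_p>0$, then $\ell^4=1+\tau^2$, so $\Pi_t\in L^2(\R\times\Omega_p)$. In that case the identity $\frac{d}{dt}\|\pi\|^2=-2(\Pi_t,\partial_s\pi)$, applied first to smooth approximations of $g_\pm$, shows that $\pi$ is bounded and continuous with values in $L^2(\Omega_p)$.

Let $y_*=(\be_F,0)$, so that $\sM y_*=0$. Green's formula and the properties of $\pi$ give, for $\phi\in W$ and $q\in Q$,
\begin{align*}
a(y_*,\phi)-b(\phi,p_*)&=(\bF_b,\bp)+(g_-,z)-(\pi^-,z)=(\bF_b,\bp),\\
(\sC p_*,\sC q)+b(y_*,q)&=c_p(\pi,q_p)=-c_p(\Pi,\partial_sq_p).
\end{align*}
Hence $(0,y_*,p_*)$ is a weak solution with flux $J_*=(0,c_p\Pi_t)$. Its sources are $\bF_b$, $S_*=0$ and $\langle\bff_*,\bv\rangle=(g_-,v_3)_{\omega_p}$. Its initial data vanish except for the pressure $p_*^0=(0,\pi(0))$. When $c_p=0$, we take $J_*=0$ and $p_*^0=0$.

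Now apply Proposition \ref{P:main} with zero body force, sources $\bff-\bff_*$ and $S$, initial data $(\bu^0,y^0,y^1,p^0-p_*^0)$, and $G=\sK\gs p_*-J_*$. Adding the resulting solution to $(0,y_*,p_*)$ gives a weak solution of the linear problem, with the stated bound. If $\bF_b\in L^\infty_t\bL^2$, both summands have bounded states.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
We use a trace theorem \cite[Vol.~II, Ch.~4, Theorem 2.1]{LM}. If $\mathcal I$ is a bounded interval and $\Xi\in L^2_tH^2(\mathcal I)\cap H^1_tL^2(\mathcal I)$, then the traces of $\Xi_x$ at the endpoints lie in $H^{1/4}(0,T)$. Consequently, if $g\in L^2_tH^1(\mathcal I)$ and $g_t=j_x$ with $j\in L^2_tL^2(\mathcal I)$, then the endpoint traces of $g$ lie in $H^{1/4}(0,T)$. Indeed, take a potential $\Xi$ with $\Xi_x=g$ and $\Xi_t=j$.

Let $\rho_b=0<c_p$, and let $J=(J_b,J_p)$ be the flux. Using the test functions of \eqref{avg} directly in \eqref{wb} gives $\Lambda\partial_3\bar\eta_3-\alpha_b\bar p_b=\int_{x_3}^1\bar F_{b,3}$. Hence
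\begin{equation}\label{zbar}
\bar\zeta_b=\Big(c_b+\frac{\alpha_b^2}{\Lambda}\Big)\bar p_b+\frac{\alpha_b}{\Lambda}\int_{x_3}^1\bar F_{b,3}\ \in\ L^2_tH^1(0,1).
\end{equation}
Next, test \eqref{wc} with compactly supported functions of $x_3$ alone and of $s$ alone. This gives
\[
\partial_t\bar\zeta_b=\partial_3\Big(\bar J_{b,3}+\int_0^{x_3}\bar S\Big),\qquad c_p\,\partial_t\bar p_p=\partial_s\bar J_p .
\]
Therefore $\bar\zeta_b(0,\cdot)$ and $\bar p_p(h/2,\cdot)=\bar p_b(0,\cdot)$ both lie in $H^{1/4}(0,T)$. Evaluating \eqref{zbar} at $x_3=0$ proves the claim.
\end{proof}

\begin{remark}
The force $\bF_b=\ez\sum_{j\ge1}2^{-j/4}\cos(2^j\pi t/T)$ is constant in space and continuous in time. It belongs to $H^\nu_t\bL^2$ exactly when $\nu<\frac14$. If $\rho_b=0<c_p$, it admits no weak solution, for any initial data and any permeability considered here. If $c_p=0$ or $\rho_b>0$, the linear problem with this force is uniquely solvable.
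\end{remark}

\section{Main Result II: Quasi-static Nonlinear Problem}

\subsection{Compactness and Existence}

\begin{lemma}\label{L:comp}
Fix $\theta$ with $\rho_b=0$, and fix data with $\bF_b\in H^{\nu_*}_t\bL^2$. As $\sK$ ranges over the admissible pairs, the functions $(p_b,\nabla\be)$ from the linear problem form a precompact subset of $L^2((0,T)\times\Omega_b)^{10}$.
\end{lemma}
\begin{proof}
Take a sequence $\sK^n$. By the proof of Theorem \ref{T1}(ii), the solutions are bounded in $\cV$, $\sM y^n$ is bounded in $H^1_t\cL$, and the fluxes are bounded in $L^2_t\cJ$. Along a subsequence they converge weakly to a weak solution with some flux $J$.

Let hats denote differences from this limit, and omit the index $n$. The differences are weak solutions with zero data and flux $\hat J\rightharpoonup0$. Proposition \ref{P:main}, with $G=\hat J-\sK^n\gs\hat p$, shows that $\hat U$ is bounded in $C([0,T];\cH)$. By \eqref{content} and \eqref{wc}, for every $t$ and every $q\in Q$,
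\[
(\hat\zeta_b(t),q_b)+(\hat\zeta_p(t),q_p)+(\hat w(t),q_p^-)=\int_0^t\big[(\hat u_3,q_p^-)_{\omega_p}-(\hat J,\gs q)\big]\longrightarrow0 .
\]
By \eqref{dense}, $\hat\zeta_b(t)\rightharpoonup0$ in $L^2(\Omega_b)$ and $\hat w(t)\rightharpoonup0$ in $H^2(\omega_p)$. Compact embeddings and dominated convergence give
\begin{equation}\label{strong}
\hat\zeta_b\to0\ \text{ in }L^2_t\big(H^1(\Omega_b)'\big),\qquad \hat w\to0\ \text{ in }L^2_tH^1(\omega_p).
\end{equation}

For a.e.\ $t$, \eqref{wb} gives $(\bs^E(\hat\be),\nabla\bp)=\alpha_b(\hat p_b,\nabla\cdot\bp)$ for all $\bp\in W_0$. Choose $\bp=\hat\be-\hat w\ez$. Since $\nabla\cdot(\hat w\ez)=0$,
\[
(\bs^E(\hat\be),\nabla\hat\be)+c_b\|\hat p_b\|^2=(\hat\zeta_b,\hat p_b)+(\bs^E(\hat\be),\nabla(\hat w\ez)).
\]
The right side tends to zero in $L^1(0,T)$, by \eqref{strong} and the bound in $\cV$. Korn's inequality for $\hat\be-\hat w\ez$ then gives $\hat\be\to0$ in $L^2_t\mathbf H^1$. Finally, the choice $\bp=\ez\int_0^{x_3}\hat p_b$ gives
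\[
\alpha_b\|\hat p_b\|^2\le C\|\nabla\hat\be\|\,\|\hat p_b\|_{H^1}.
\]
Hence $\hat p_b\to0$ in $L^2_tL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\vartheta\in L^2((0,T)\times\Omega_b)^{10}$, solve the linear problem with $K_b=\mathbb K(t,x,\vartheta)$, and put $\mathcal T\vartheta=(p_b,\nabla\be)$. The map $\mathcal T$ is well defined by Theorem \ref{T1}. Its range is precompact by Lemma \ref{L:comp}.

Let $\vartheta^n\to\vartheta$. Every subsequence has a further subsequence along which $\mathbb K(\cdot,\vartheta^n)\to\mathbb K(\cdot,\vartheta)$ a.e.\ and the solutions converge weakly. As in the proof of Theorem \ref{T2}(ii), the limit solves the linear problem with $K_b=\mathbb K(\cdot,\vartheta)$. Uniqueness and precompactness give $\mathcal T\vartheta^n\to\mathcal T\vartheta$. Schauder's theorem provides a fixed point of $\mathcal T$, which yields the required solution.
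\end{proof}

\subsection{Uniqueness}

The Gr\"onwall argument of \cite[Proposition 6.6]{BCMW} now applies to all weak solutions and to all coefficients, including $\rho_b>0$.

\begin{proposition}\label{P:ws}
Let $\theta\in[0,\infty)^7$ and let $k_b$ be Lipschitz. If one weak solution of the nonlinear problem has $\nabla p_b\in L^2_t\bL^\infty$, then it is the only weak solution with its data.
\end{proposition}
\begin{proof}
Label this solution $1$, and let $2$ be any other. Their difference has zero data and flux $\sK^2\gs\hat p+G$, where $G=\big((k_b(\zeta_b^1)-k_b(\zeta_b^2))\nabla p_b^1,\,0\big)$. We have $\|\hat\zeta_b\|\le C\|\hat U\|_\cH$. So \eqref{est} on $(0,t)$ gives
\[
\|\hat U(t)\|_\cH^2\le C\int_0^t\|\nabla p_b^1\|_{\bL^\infty}^2\|\hat U\|_\cH^2 .
\]
Gr\"onwall's lemma gives $\hat U=0$. Hence $G=0$, and \eqref{est} shows that the difference vanishes.
\end{proof}

\section{Main Result III: Nonlinear Problem with Inertia}

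We assume the hypotheses of Theorem \ref{T4} and work on $(0,T_*)$, with $T_*\le T$. Constants may depend on $R$, $N_0$, $T$, $k_b$ and $k_p$, but not on $\theta$ or $T_*$. On $\Omega_b$ we use the spaces
\[
X=L^2(0,1;H^2(\mathbb T^2)),\qquad A=L^\infty(0,1;H^2(\mathbb T^2))\subset L^\infty(\Omega_b),
\]
and the norms
\[
\|g\|_Y=\|g\|_X+\|\nabla g\|_X,\qquad \tn{g}_m=\|g\|_{L^m_tY}+\|g_t\|_{L^m_tX}\quad(m=2,\infty).
\]

\subsection{Product Estimates and Linear Regularity}

Since $H^2(\mathbb T^2)$ is an algebra, $\|\kappa g\|_X\le C\|\kappa\|_A\|g\|_X$. Integration in $x_3$ gives $\|g\|_A^2\le C\|g\|_X\|g\|_Y$. Hence $\|g\|_{L^m_tA}\le C\tn{g}_m$. If $g(0)=0$, then $\|g\|_{L^m_tX}\le T_*\|g_t\|_{L^m_tX}$, and the bound improves to $\|g\|_{L^m_tA}\le CT_*^{1/2}\tn{g}_m$.

Leibniz's rule gives $\tn{\kappa g}_2\le C(\|\kappa\|_{L^\infty_tA}\tn{g}_2+\tn{\kappa}_\infty\|g\|_{L^2_tA})$. Applying the improved bound to $\kappa$ and to $g-g(0)$, we obtain
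\begin{equation}\label{prod}
\tn{\kappa g}_2\le CT_*^{1/2}\,\tn{\kappa}_\infty\big(\tn{g}_2+\|g(0)\|_Y\big)\qquad\text{if }\kappa(0)=0 .
\end{equation}
Composition with $k_b$, and with $k_b'\in C^3$, is Lipschitz on bounded subsets of $H^2(\mathbb T^2)$. By the chain rule,
\begin{equation}\label{nem}
\tn{k_b(\zeta)-k_b(\tilde\zeta)}_\infty\le L\,\tn{\zeta-\tilde\zeta}_\infty ,
\end{equation}
where $L$ depends on a bound for $\tn{\zeta}_\infty+\tn{\tilde\zeta}_\infty$.

\begin{lemma}\label{L:reg}
Let $\mathbf G$ be a vector field on $\Omega_b$ with $\tn{\mathbf G}_2<\infty$ and $\mathbf G(0)=0$. The weak solution with the given regular data and flux $\sK^0\gs p+(\mathbf G,0)$ has $\zeta_b(0)=\zeta_b^0$ and $p_b(0)=p_b^0$, and
\[
\tn{\zeta_b}_\infty+\tn{\nabla p_b}_2\le C\big(N+\tn{\mathbf G}_2\big).
\]
For the difference of the solutions belonging to $\mathbf G$ and $\tilde{\mathbf G}$, the left side is at most $C\tn{\mathbf G-\tilde{\mathbf G}}_2$.
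\end{lemma}
\begin{proof}
\emph{Time derivative.} Let $(\dot\bu,\dot y,\dot p)$ be the solution from Proposition \ref{P:main} with permeability $\sK^0$, initial data $(\bu^1,y^1,y^2,p^1)$, and sources $\bff_t,\partial_t\bF_b,S_t,(\mathbf G_t,0)$. Integrate its equations over $(0,t)$, and add the identities at $t=0$ from the definition of regular data. This shows that $(\bu^0,y^0,p^0)+\int_0^t(\dot\bu,\dot y,\dot p)$ solves the problem in the lemma. By uniqueness it equals $(\bu,y,p)$, which gives the stated initial values.

\emph{Horizontal derivatives.} The spaces and forms are invariant under horizontal translations. A horizontal difference quotient $\delta$ of a solution therefore solves the same problem with differenced data, and with $\mathbf G$ replaced by $\delta\mathbf G+(\delta k^0)\nabla\check p_b$. Here $\check p_b$ is a translate of $p_b$. Since $k^0$ is bounded in $W^{3,\infty}$, induction with \eqref{est} controls three horizontal derivatives of $(\bu,y,p)$ and two of $(\dot\bu,\dot y,\dot p)$. Thus, for $i=1,2$, the following are bounded by $C(N+\tn{\mathbf G}_2)$:
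\begin{align*}
&\nabla\be,\ \ \partial_i\nabla\be,\ \ \rho_b\be_{tt},\ \ \zeta_b,\ \ \partial_i\zeta_b,\ \ \partial_t\zeta_b&&\text{in }L^\infty_tX,\\
&\nabla p_b,\ \ \partial_i\nabla p_b,\ \ \partial_t\nabla p_b&&\text{in }L^2_tX .
\end{align*}
In particular, $\nabla p_b=\nabla p_b^0+\int_0^t\nabla\dot p_b$ obeys the same bound in $L^\infty_tX$.

\emph{Vertical derivatives.} The Biot momentum equation expresses $\operatorname{diag}(\mu_b,\mu_b,\Lambda)\,\partial_3^2\be$ through $\rho_b\be_{tt}$, $\nabla p_b$, $\bF_b$ and $\partial_i\nabla\be$. This bounds $\partial_3\zeta_b$ in $L^\infty_tX$. The mass balance
\[
\partial_3(k^0\partial_3p_b+G_3)=\partial_t\zeta_b-S-\sum_{i=1}^2\partial_i(k^0\partial_ip_b+G_i)
\]
bounds $\partial_3^2p_b$ in $L^2_tX$. This proves the first estimate. The same argument with zero data and the same $k^0$ proves the second.
\end{proof}

\subsection{Existence and Uniqueness}

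\begin{proof}[Proof of Theorem \ref{T4}]
On the complete metric space $\mathcal B=\{\mathbf G:\mathbf G(0)=0,\ \tn{\mathbf G}_2\le N\}$ define
\[
\Psi(\mathbf G)=\big(k_b(\zeta_b)-k^0\big)\nabla p_b ,
\]
where $(\zeta_b,p_b)$ comes from Lemma \ref{L:reg}. Then $\Psi(\mathbf G)(0)=0$. By Lemma \ref{L:reg}, \eqref{prod} and \eqref{nem}, we have $\tn{\Psi(\mathbf G)}_2\le CT_*^{1/2}N^2$. Next,
\[
\Psi(\mathbf G)-\Psi(\tilde{\mathbf G})=\big(k_b(\zeta_b)-k_b(\tilde\zeta_b)\big)\nabla p_b+\big(k_b(\tilde\zeta_b)-k^0\big)\nabla(p_b-\tilde p_b).
\]
The first factor in each product vanishes at $t=0$. The same three estimates therefore give
\[
\tn{\Psi(\mathbf G)-\Psi(\tilde{\mathbf G})}_2\le CT_*^{1/2}N\,\tn{\mathbf G-\tilde{\mathbf G}}_2 .
\]
With $c=(2C)^{-2}$ and $T_*=\min\{T,cN^{-2}\}$, the map $\Psi$ is a contraction of $\mathcal B$. At its fixed point the flux in $\Omega_b$ equals $k_b(\zeta_b)\nabla p_b$, so we have a weak solution of the nonlinear problem. It satisfies $\nabla p_b\in L^2_tA\subset L^2_t\bL^\infty$. By Proposition \ref{P:ws}, it is unique among all weak solutions.

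Finally, consider a start from rest, and let $\theta^n\to\theta$ in $[0,R]^7$. The functions $\zeta_b^n$ are bounded in $H^1((0,T_*)\times\Omega_b)$. So every subsequence has a further subsequence that converges in $L^2$ and a.e.\ to some $\zeta$. Apply Theorem \ref{T2} with $K_b^n=k_b(\zeta_b^n)\bI$, noting that $U(0)=U^0=0$. The solutions converge to that of the linear problem with $K_b=k_b(\zeta)\bI$. The fluid content of this limit is $\zeta$, so the limit is the unique nonlinear solution for $\theta$. Hence the whole sequence converges.
\end{proof}

\end{document}
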